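\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Diff}{Diff}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
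\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Adjunction for $F$-signature along centers of $F$-purity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $R$ be an $F$-finite normal local domain, and let $W=V(\p)$ be an $F$-pure center of codimension $k$ of a pair $(R,\Delta)$. We prove that $s(R,\Gamma)=s_W(\Delta)\,s(R_\p,\Gamma)+o(\|\Gamma-\Delta\|^k)$ as the boundary $\Gamma$ tends to $\Delta$, where $s_W(\Delta)$ is the $F$-signature of the structure induced on $W$. The only hypothesis is that the coefficients of $\Delta$ at $\p$ lie in $\Z_{(p)}$. It is automatic for divisorial centers and for log $\Q$-Gorenstein pairs, and it cannot be omitted. In codimension one we obtain Taylor's derivative formula with no $\Q$-Cartier or $\Q$-Gorenstein assumption and with an optimal error term. In higher codimension we answer his question about the $F$-signature near the $F$-pure threshold.
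\end{abstract}

\section{Introduction}

Adjunction and its inverse compare the singularities of a pair with those of a subvariety along which the pair is critically singular. In characteristic $p>0$ these subvarieties are the centers of $F$-purity, and qualitative comparisons are due to Schwede \cite{Sch09} and Das \cite{Das15}. Taylor \cite[Theorem 1.1]{Tay} found a quantitative comparison for divisors, extending a formula of Blickle, Schwede, and Tucker \cite{BST13}. If $D$ is a prime divisor outside the support of $\Delta$, and if both $D$ and $K_R+\Delta+D$ are $\Q$-Cartier, then the $F$-signature satisfies
\begin{equation}\label{eq:Taylor}
 \frac{\partial_-}{\partial t}\bigg|_{t=1}s(R,\Delta+tD)=-s(\cO_D,\Diff_D(\Delta)).
\end{equation}
Taylor asked whether $D$ needs to be $\Q$-Cartier \cite[Remark 5.5]{Tay}, and what happens along centers of higher codimension \cite[Question 6.4]{Tay}. We answer both questions by showing that \eqref{eq:Taylor} is a case of a product formula.

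Let $R$ be an $F$-finite normal local domain and $\Delta$ an effective $\R$-divisor. If $W=V(\p)$ is an $F$-pure center of $(R,\Delta)$ (Definition \ref{def:center}), the $p^{-e}$-linear maps attached to $\Delta$ restrict to $W$. We write $s_W(\Delta)$ for the $F$-signature of the resulting Cartier subalgebra. For the minimal center this is the $F$-splitting ratio of $(R,\Delta)$, and it is the $F$-signature of $W$ with its $F$-different whenever the latter is defined. Let $\|\cdot\|$ denote the largest absolute value of a coefficient of a divisor.

\begin{theorem}\label{thm:main}
Let $W=V(\p)$ be an $F$-pure center of $(R,\Delta)$ of codimension $k$. Assume that
\begin{equation}\tag{$*$}\label{eq:star}
 \text{the components of $\Delta$ containing $W$ have coefficients in $\Z_{(p)}$.}
\end{equation}
Let $\Gamma$ range over the effective $\R$-divisors supported on a fixed finite set of prime divisors. Then
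\[
 s(R,\Gamma)=s_W(\Delta)\cdot s(R_\p,\Gamma)+o\big(\|\Gamma-\Delta\|^k\big)\qquad\text{as }\Gamma\to\Delta.
\]
\end{theorem}

Thus the $F$-signature factors, to leading order, into a contribution along $W$ and a contribution transverse to $W$. Condition \eqref{eq:star} holds automatically if $K_R+\Delta$ is $\R$-Cartier at $\p$ (Lemma \ref{lem:index}), and in particular if $k=1$. Without \eqref{eq:star} the theorem is false (Example \ref{ex:star}).

For a divisorial center the transverse factor is $s(R_\p,tD)=1-t$, and we can improve the error term.

\begin{theorem}\label{thm:divisor}
Let $D$ be any prime divisor not contained in $\Supp\Delta$. There is a constant $C$ such that
\[
 \big|s(R,\Delta+(1-\eps)D)-\eps\, s_D(\Delta+D)\big|\le C\eps^2\qquad(0\le\eps\le1).
\]
In particular, the left derivative of $s(R,\Delta+tD)$ at $t=1$ exists and equals $-s_D(\Delta+D)$. If $D$ is not normal, this number is $0$. If $D$ is normal and $K_R+\Delta+D$ is $\Q$-Cartier, then \eqref{eq:Taylor} holds.
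\end{theorem}

The proof in \cite{Tay} uses a cyclic cover and the convexity of $s(R,\Delta+tD)$, and neither is available when $D$ is not $\Q$-Cartier. Indeed, convexity then fails, and so does the inequality $s(R,\Delta)\ge s(\cO_D,\Diff_D(\Delta))$ that Taylor deduces from it (Example \ref{ex:conifold}).

In higher codimension, Taylor asked for a lower bound on $\lim_{\eps\to0^+}\eps^{-k}s(R,\Delta+(1-\eps)cD)$, where $c$ is the $F$-pure threshold, in terms of $s(R,\Delta)$ and the $F$-signature of the minimal center. The question is modeled on one of Li, Liu, and Xu \cite[Question 6.10]{LLX}, who propose a lower bound of product shape for the normalized volume. Theorem \ref{thm:main} gives the exact asymptotics.

\begin{corollary}\label{cor:threshold}
Let $(R,\Delta)$ be a strongly $F$-regular log $\Q$-Gorenstein pair, and let $D\ne0$ be an effective $\Q$-Cartier divisor with $F$-pure threshold $c$. Put $\Gamma_\eps=\Delta+(1-\eps)cD$. Assume that $(R,\Gamma_0)$ is sharply $F$-pure, with minimal center $W=V(\p)$ of codimension $k$, and put $r=s_W(\Gamma_0)>0$. Let $q_0>1$ be a power of $p$ such that $(q_0-1)(K_R+\Gamma_0)$ is Cartier at $\p$; such a power exists. Then
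\[
 s(R,\Gamma_\eps)=r\,\eps^k\big(\eta(\eps)+o(1)\big)\qquad\text{as }\eps\to0^+,
\]
where $\eta(\eps)=\eps^{-k}s(R_\p,\Gamma_\eps)$ is continuous and positive on $(0,1]$ and satisfies $\eta(\eps/q_0)=\eta(\eps)$. Moreover,
\[
 \limsup_{\eps\to0^+}\frac{s(R,\Gamma_\eps)}{\eps^k}\ge r\, s(R,\Delta),\qquad
 \liminf_{\eps\to0^+}\frac{s(R,\Gamma_\eps)}{\eps^k}\ge q_0^{1-k}\,r\, s(R,\Delta).
\]
\end{corollary}

So the order of vanishing is exactly $k$, and the limit in Taylor's question exists if and only if $\eta$ is constant. In that case it equals $r\,s(R_\p,\Delta)$. Example \ref{ex:Fermat} shows that the factor $q_0^{1-k}$ is optimal up to a constant depending on $k$. Hence the lower limit admits no positive bound in terms of $s(R,\Delta)$, $r$, $k$, and $p$ alone.

For $R$ regular and $\Delta=0$, Canton \cite{Can} computed the limit along the single sequence $\eps=q_0^{-j}$; see also \cite{CHSW}. Truong \cite{Tru} recently observed that the unrestricted limit does not exist for Monsky's nodal cubic in characteristic two. Our method is an interchange of limits. It follows Smirnov's proof of an asymptotic associativity formula for Hilbert--Kunz multiplicity \cite{Smi}, and it uses the uniform convergence techniques of Tucker \cite{Tuc12} and Polstra--Tucker \cite{PT18}.

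Section \ref{sec:background} fixes notation, and Section \ref{sec:adjunction} collects the facts we need about $F$-adjunction. The uniform estimates occupy Section \ref{sec:uniform}. Both theorems are proved in Section \ref{sec:proof}. Section \ref{sec:complements} contains the proof of Corollary \ref{cor:threshold} and the examples.

\section{Cartier Subalgebras and $F$-Signature}\label{sec:background}

\subsection{Conventions}
Rings are Noetherian and $F$-finite of characteristic $p>0$. Throughout, $(R,\m)$ is a normal local domain of dimension $d$ with fraction field $L$, and divisors are Weil divisors with real coefficients. An \emph{integral} divisor is one with integer coefficients. We always write
\[
 q=p^e,\qquad Q=p^n.
\]
Define $\alpha$ by $[R/\m:(R/\m)^p]=p^\alpha$, so that $\ell(F^e_*T)=q^\alpha\ell(T)$ for $T$ of finite length. If $\p$ is a prime with $\dim R/\p=w$, then $\dim R_\p=d-w$ and $[\kappa(\p):\kappa(\p)^p]=p^{\alpha+w}$ \cite{Kun}. For an ideal $I$ of finite colength and $z\in R$, the kernel and cokernel of $z$ on $R/I$ have the same length. Thus
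\begin{equation}\label{eq:colon}
 \ell(R/(I:z))=\ell(R/I)-\ell(R/(I,z)).
\end{equation}

\subsection{Degeneracy ideals}
An additive map $\phi\colon L\to L$ is \emph{$p^{-e}$-linear} if $\phi(a^qb)=a\phi(b)$. If $\phi\neq0$, every other such map is $\phi(h\,\cdot)$ for a unique $h\in L$. Duality attaches to $\phi$ an integral divisor $\dv\phi\sim(1-q)K_R$ such that, for $E$ integral, $\phi(R(E))\subseteq R$ if and only if $\dv\phi\ge E$. For $\psi$ a $p^{-e}$-linear map we have
\begin{equation}\label{eq:div}
 \dv\big(\phi(h\,\cdot)\big)=\dv\phi+\dv h,\qquad \dv(\phi\circ\psi)=q\dv\phi+\dv\psi .
\end{equation}
See \cite[Section 4]{BS13}. For an effective divisor $E$, let $H_e(E)$ consist of $0$ and the $p^{-e}$-linear maps with $\dv\phi\ge E$, and put
\[
 I_e(E)=\{y\in R:\phi(y)\in\m\text{ for all }\phi\in H_e(E)\}.
\]
This is an ideal containing $\m^{[q]}$. It depends only on $\lceil E\rceil$ and grows with $E$. The formation of $H_e(E)$ commutes with localization.

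\begin{lemma}\label{lem:basic}
Let $E$ and $E'$ be effective divisors.
\begin{enumerate}
 \item If $0\ne z\in R$ and $\dv z\ge E'-E$, then $zI_e(E')\subseteq I_e(E)$.
 \item If $E$ is integral, then $I_n(E)^{[q]}\subseteq I_{n+e}(qE)$.
 \item If $\psi\in H_e(E')$, then $\psi\big(I_{n+e}(qE+E')\big)\subseteq I_n(E)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (1) and (3) follow from \eqref{eq:div}. For (2), take $\chi\in H_{n+e}(qE)$ and $a\in R$. The map $y\mapsto\chi(ay^q)$ is $p^{-n}$-linear and sends $R(E)$ into $R$. So it lies in $H_n(E)$ and sends $I_n(E)$ into $\m$.
\end{proof}

\subsection{$F$-signature and centers}
The Cartier subalgebra of a pair $(R,\Delta)$ has graded pieces $\sC_e^\Delta=H_e((q-1)\Delta)$. The pair is \emph{sharply $F$-pure} if some $\sC^\Delta_e$ with $e>0$ contains a surjection $R\to R$. Its $F$-signature is
\[
 s(R,\Delta)=\lim_{e\to\infty}\frac{\ell\big(R/I_e((q-1)\Delta)\big)}{q^d}=\lim_{e\to\infty}\frac{\ell\big(R/I_e(q\Delta)\big)}{q^d}.
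\]
The first limit exists by \cite{BST12}, and the two agree by Lemma \ref{lem:basic}(1) and \eqref{eq:colon}. The $F$-signature is positive exactly for strongly $F$-regular pairs \cite{BST12}. It does not decrease under localization, because splittings localize. If $D$ is effective and $\Q$-Cartier, then $s(R,\Delta+tD)$ is continuous and convex for $t\geq 0$ \cite[Section 3]{BST13}.

\begin{definition}[cf.\ \cite{Sch09}]\label{def:center}
Let $\p\neq0$ be a prime. We call $W=V(\p)$ an \emph{$F$-pure center} of $(R,\Delta)$ if $(R_\p,\Delta)$ is sharply $F$-pure and $\phi(\p)\subseteq\p$ for all $\phi\in\sC^\Delta$. We write $s_W(\Delta)$ for the $F$-signature of the Cartier subalgebra induced by $\sC^\Delta$ on $R/\p$.
\end{definition}

Both conditions can be checked in $R_\p$. With $w=\dim R/\p$, the results of \cite[Sections 3 and 4]{BST12} give
\begin{equation}\label{eq:sW}
 s_W(\Delta)=\lim_{n\to\infty}\frac{\ell\big(R/I_n((Q-1)\Delta)\big)}{Q^w}\in[0,1],
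\end{equation}
where $n$ runs through the multiples of a sufficiently divisible integer. This number is positive if and only if $\p$ is the splitting prime of $(R,\Delta)$. In that case $W$ is called the \emph{minimal center}; it is normal, and $s_W(\Delta)$ is the $F$-splitting ratio.

\section{$F$-Adjunction}\label{sec:adjunction}

\subsection{The generic point of a center}
We first check that \eqref{eq:star} holds in the log $\Q$-Gorenstein case.

\begin{lemma}\label{lem:index}
Let $V(\p)$ be an $F$-pure center of $(R,\Delta)$. If $K_R+\Delta$ is $\R$-Cartier at $\p$, then $(Q-1)(K_R+\Delta)$ is Cartier at $\p$ for some $n>0$.
\end{lemma}
\begin{proof}
We may assume $\p=\m$. Choose $\phi\in\sC^\Delta_n$ with $n>0$ and $\phi(1)=1$. The divisor $Z=\frac1{Q-1}\dv\phi-\Delta$ is effective and $\R$-Cartier, and it suffices to show that $Z=0$.

Suppose not. Write $Z=\sum a_iZ_i$, with the $Z_i$ $\Q$-Cartier $\Q$-divisors and the $a_i$ linearly independent over $\Q$. Each $Z_i$ is then supported on $\Supp Z$. Replacing the $a_i$ by nearby rational numbers and clearing denominators, we find $g\in\m$ with $\Supp\dv g=\Supp Z$. Since $\dv\phi^j=(Q^j-1)(\Delta+Z)$, the map $\phi^j(g^{-1}\cdot)$ belongs to $\sC^\Delta$ for $j\gg0$. It sends $g\in\m$ to $1$, a contradiction.
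\end{proof}

In this situation the transverse factor in Theorem \ref{thm:main} is self-similar.

\begin{proposition}\label{prop:scaling}
Suppose that $V(\m)$ is an $F$-pure center of $(R,\Delta)$ and that $(Q-1)(K_R+\Delta)$ is Cartier, with $n>0$. Then for every effective divisor $\Theta$,
\[
 s\big(R,(1-Q^{-1})\Delta+Q^{-1}\Theta\big)=Q^{-d}s(R,\Theta).
\]
\end{proposition}
\begin{proof}
Choose a $p^{-n}$-linear map $\phi$ with $\dv\phi=(Q-1)\Delta$. Every element of $\sC^\Delta_{nj}$ is $\phi^j(h\,\cdot)$ with $h\in R$. Sharp $F$-purity therefore makes $\phi$ surjective, and so $I_n((Q-1)\Delta)=\m$.

We claim that $I_{n+e}(q(Q-1)\Delta+q\Theta)=I_e(q\Theta)$. The inclusion $\subseteq$ is Lemma \ref{lem:basic}(3). By \eqref{eq:div}, every map in $H_{n+e}(q(Q-1)\Delta+q\Theta)$ is $\phi\circ\psi$ with $\psi\in H_e(q\Theta)$. Since $\phi(\m)\subseteq\m$, this gives the other inclusion. Now take colengths, divide by $(Qq)^d$, and let $e\to\infty$.
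\end{proof}

\subsection{The different}
If $K_R+\Delta$ is $\Q$-Cartier of index prime to $p$, then a sufficiently divisible Veronese subalgebra of $\sC^\Delta$ is generated by one map $\phi$. On a normal $F$-pure center $W$, the restriction of $\phi$ defines the $F$-different $\Delta_W$ \cite{Sch09}. Hence $s_W(\Delta)=s(\cO_W,\Delta_W)$. For divisors we need this equality for arbitrary index.

Let $D=V(\p)$ be a prime divisor outside $\Supp\Delta$. A computation in the discrete valuation ring $R_\p$ shows that $D$ is an $F$-pure center of $(R,\Delta+D)$, and that each $\sC^{\Delta+D}_e$ contains a map which is surjective at $\p$. Assume now that $D$ is normal and $K_R+\Delta+D$ is $\Q$-Cartier. Choose $K_R$ with coefficient $-1$ along $D$, and a $p^{-1}$-linear map $\Phi$ with $\dv\Phi=(1-p)K_R$. Write $m(K_R+\Delta+D)=\dv g$ with $m\geq1$. Then $g$ is a unit of $R_\p$, and $\Phi$ induces a nonzero map $\ov\Phi$ on $\kappa(\p)$. The different is
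\begin{equation}\label{eq:diff}
 \Diff_D(\Delta)=\tfrac1m\dv\ov g+\tfrac1{p-1}\dv\ov\Phi .
\end{equation}
Indeed, when the index is prime to $p$, the right side is the $F$-different, which equals the different by \cite[Theorem 5.3]{Das15}. Both sides are additive under adding to $\Delta$ a $\Q$-Cartier divisor not containing $D$, and such an addition can make $K_R+\Delta+D$ Cartier.

\begin{proposition}\label{prop:different}
If $D$ is normal and $K_R+\Delta+D$ is $\Q$-Cartier, then $s_D(\Delta+D)=s(\cO_D,\Diff_D(\Delta))$.
\end{proposition}
\begin{proof}
By \eqref{eq:div} and \eqref{eq:diff},
\[
 \sC_n^{\Delta+D}=\{\Phi^n(h\,\cdot):h^m\in g^{Q-1}R\},\qquad
 \sC_n^{\Diff_D(\Delta)}=\{\ov\Phi{}^n(\xi\,\cdot):\xi^m\in\ov g^{\,Q-1}\cO_D\}.
\]
So the first set restricts into the second. Choose $z\in R\setminus\p$ with $zg,zg^{-1}\in R$, and write $Q-1=mb+\rho$ with $0\le\rho<m$. Given $\xi$ as above, the $m$th power of $\ov z\xi\ov g^{\,-b}$ lies in $\ov z^m\ov g^{\,\rho}\cO_D\subseteq\cO_D$. By normality, $\ov z\xi\ov g^{\,-b}=\ov u$ for some $u\in R$. The element $h=zug^b$ satisfies $h^m\in g^{Q-1}R$ and $\ov h=\ov z^2\xi$.

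It follows that the degeneracy ideals $I$ of the different and $I'$ of the induced subalgebra satisfy $\ov z^2I'\subseteq I\subseteq I'$ in every degree $n$. By \eqref{eq:colon}, their colengths differ by at most $\ell(\cO_D/(\m^{[Q]},\ov z^2))=O(Q^{d-2})$.
\end{proof}

\section{Uniform Estimates}\label{sec:uniform}

The two lemmas below are variants of estimates in \cite{Smi} and \cite{PT18}. Their constants must be independent of two exponents, so we give the proofs.

\begin{lemma}\label{lem:bound}
Let $(S,\n)$ be a local ring, $\fa$ an ideal with $\dim S/\fa\le u$, and $T$ a finite module of dimension at most $v$. There is a constant $C$ such that for all $Q$ and $q$,
\[
 \ell\big(T/(\fa+\n^{[Q]})^{[q]}T\big)\le CQ^uq^v .
\]
\end{lemma}
\begin{proof}
The length is zero if $\fa=S$. Otherwise choose $y_1,\dots,y_u\in\n$ such that $\fa'=\fa+(y_1,\dots,y_u)$ is $\n$-primary. Filtering by monomials in the $y_i^q$ bounds the length by $Q^u\ell(T/\fa'^{[q]}T)$. The ideal $\fa'^{[q]}$ contains $\n^{Nq}$ for a fixed $N$, so $\ell(T/\fa'^{[q]}T)=O(q^v)$.
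\end{proof}

\begin{lemma}\label{lem:step}
Let $(S,\n)$ be a local domain of dimension $v$, and $\fa$ an ideal with $\dim S/\fa\le u$. Fix $0\ne z\in S$ and a nonzero $p^{-1}$-linear map $\psi\colon S\to S$. There is a constant $C$ with the following property. Put $\fb=\fa+\n^{[Q]}$, and let $I\supseteq\fb^{[q]}$ and $I'\supseteq\fb^{[pq]}$ be ideals.
\begin{enumerate}
 \item If $z^pI^{[p]}\subseteq I'$, then $\ell(S/I')\le p^v\ell(S/I)+CQ^uq^{v-1}$.
 \item If $\psi(I')\subseteq I$, then $\ell(S/I')\ge p^v\ell(S/I)-CQ^uq^{v-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $p^\beta$ be the degree of the residue field over its $p$th powers. Then $F_*S$ has rank $\rho=p^{\beta+v}$. Choose $b_1,\dots,b_\rho\in S$ forming a basis of $F_*S$ at the generic point. The $S$-linear maps
\[
 S^\rho\to F_*S,\quad (y_i)\mapsto\sum (zy_i)^pb_i,\qquad\text{and}\qquad F_*S\to S^\rho,\quad y\mapsto(\psi(b_iy))_i,
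\]
are generically isomorphisms. So their cokernels $T_1$ and $T_2$ have dimension less than $v$.

In case (1), the first map induces $(S/I)^\rho\to F_*(S/I')$, whose cokernel is a quotient of $T_1/\fb^{[q]}T_1$. In case (2), the second induces $F_*(S/I')\to(S/I)^\rho$, whose cokernel is a quotient of $T_2/\fb^{[q]}T_2$. Compare lengths, using $\ell(F_*(S/I'))=p^\beta\ell(S/I')$ and Lemma \ref{lem:bound}.
\end{proof}

\begin{proposition}\label{prop:uniform}
Fix an effective divisor $G$ and an ideal $\fa\subseteq R$ with $\dim R/\fa=w$. There is a constant $C$ such that
\[
 \left|Q^ds\Big(R,\frac{M+\Theta}{Q}\Big)-\frac{\ell\big(R/I_{n+e}(qM+q\Theta)\big)}{q^d}\right|\le\frac{CQ^w}{q}
\]
for all $n,e\geq0$, all effective integral divisors $M$ with $\fa\subseteq I_n(M)$, and all $0\le\Theta\le G$.
\end{proposition}
\begin{proof}
Put $B_e=I_{n+e}(qM+q\Theta)$. By Lemma \ref{lem:basic}(2), $B_e\supseteq I_n(M)^{[q]}\supseteq(\fa+\m^{[Q]})^{[q]}$. Fix $0\ne z\in R$ vanishing on $\Supp G$. Lemma \ref{lem:basic}(1) gives $zB_e\subseteq I_{n+e}(qM+\lfloor q\Theta\rfloor)$, and then part (2) gives $z^pB_e^{[p]}\subseteq B_{e+1}$. Fix $0\ne\psi\in H_1(0)$. Part (3) gives $\psi(B_{e+1})\subseteq B_e$.

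Both parts of Lemma \ref{lem:step} now apply. They show that consecutive terms of the sequence $\ell(R/B_e)/q^d$ differ by at most $CQ^w/q$, with $C$ independent of $n$, $e$, $M$, and $\Theta$. The sequence converges to $Q^ds(R,(M+\Theta)/Q)$, so the result follows by summing a geometric series.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\subsection{Centers of any codimension}
Let $W=V(\p)$ be an $F$-pure center of $(R,\Delta)$ satisfying \eqref{eq:star}. Put $w=d-k$ and $r=s_W(\Delta)$. For $n$ such that $(Q-1)\Delta$ is integral at $\p$, set
\[
 M_n=\lfloor(Q-1)\Delta\rfloor,\qquad J_n^-=I_n(M_n),\qquad J_n=I_n((Q-1)\Delta).
\]
Since $H_n(M_n)$ and $\sC_n^\Delta$ agree at $\p$, the maps in $H_n(M_n)$ preserve $\p$. Choose $z\in R\setminus\p$ vanishing on the components of $\Delta$ that do not contain $W$. Then $zJ_n\subseteq J_n^-$ by Lemma \ref{lem:basic}(1). Using \eqref{eq:colon} and Lemma \ref{lem:bound} for $\fa=\p+(z)$, we obtain
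\begin{equation}\label{eq:J}
 \p+\m^{[Q]}\subseteq J_n^-\subseteq J_n,\qquad \ell(J_n/J_n^-)=O(Q^{w-1}).
\end{equation}

Fix $n_0>0$ so divisible that $(p^{n_0}-1)\Delta$ is integral at $\p$, that $\sC^\Delta_{n_0}$ contains a map surjective at $\p$, and that \eqref{eq:sW} holds along multiples of $n_0$. In this subsection $n$ runs through the nonnegative multiples of $n_0$. Both $\ell(R/J_n)/Q^w$ and $\ell(R/J_n^-)/Q^w$ then tend to $r$.

The key step is to prove the product formula with $e$ held fixed.

\begin{proposition}\label{prop:fixed}
Fix $e\geq0$ and an effective integral divisor $E$. Let $B_n=I_{n+e}(qM_n+E)\subseteq R$, and let $A_n\subseteq R_\p$ be the ideal defined by the same formula for the local ring $R_\p$. Then the $A_n$ decrease and stabilize to an ideal $A$, and
\[
 \lim_{n\to\infty}\frac{\ell(R/B_n)}{Q^w}=r\,q^w\,\ell(R_\p/A).
\]
\end{proposition}
\begin{proof}
Over $R_\p$ we have $qM_{n+n_0}=QqM_{n_0}+qM_n$ and $I_{n_0}(M_{n_0})=\p R_\p$. So Lemma \ref{lem:basic}(3) gives $A_{n+n_0}\subseteq A_n$. Every $A_n$ contains $\p^{[q]}R_\p$ by Lemma \ref{lem:basic}(2). Hence there is a multiple $n_1$ of $n_0$ with $A_n=A$ for all $n\ge n_1$. Put $\lambda=\ell(R_\p/A)$.

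\emph{Upper bound.} Let $n\ge n_1$. Each map in $H_{n+e}(qM_n+E)$ sends $A\cap R$ into $\p R_\p\cap R\subseteq\m$. Together with Lemma \ref{lem:basic}(2), this gives
\[
 (A\cap R)+(J_n^-)^{[q]}\subseteq B_n .
\]
The module $N=F^e_*\big(R/(A\cap R)\big)$ is killed by $\p$, and its rank over $R/\p$ is $\rho=q^{\alpha+w}\lambda$. Choose a map $(R/\p)^\rho\to N$ whose cokernel $T$ has dimension less than $w$. Neither $N$ nor $T$ depends on $n$, so
\[
 q^\alpha\ell(R/B_n)\le\ell(N/J_n^-N)\le\rho\,\ell(R/J_n^-)+\ell(T/\m^{[Q]}T)=\rho\,\ell(R/J_n^-)+O(Q^{w-1}).
\]
Therefore $\limsup\ell(R/B_n)/Q^w\le rq^w\lambda$.

\emph{Lower bound.} Put $Q_1=p^{n_1}$, $f=n_1+e$, and $E'=q(Q_1-1)\Delta+E$. At $\p$ the divisor $E'$ equals $qM_{n_1}+E$. So the maps in $H_f(E')$ induce linear functionals with no common kernel on the $\kappa(\p)$-vector space $F^f_*(R_\p/A)$. This space has dimension $\rho'=p^{f(\alpha+w)}\lambda$. Choose $\psi_1,\dots,\psi_{\rho'}\in H_f(E')$ inducing a basis of its dual. By Nakayama's lemma, $\Psi=(\psi_i)\colon F^f_*R\to R^{\rho'}$ is surjective at $\p$. Its cokernel is thus killed by some $z'\in R\setminus\p$.

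For every $n$ we have
\[
 p^f(Q-1)\Delta+E'=q(QQ_1-1)\Delta+E\ \ge\ qM_{n+n_1}+E,
\]
so $\psi_i(B_{n+n_1})\subseteq J_n$ by Lemma \ref{lem:basic}(3). Hence $\Psi$ induces a map $F^f_*(R/B_{n+n_1})\to(R/J_n)^{\rho'}$ whose cokernel is killed by $z'$. By \eqref{eq:J} and Lemma \ref{lem:bound},
\[
 p^{f\alpha}\ell(R/B_{n+n_1})\ge\rho'\big(\ell(R/J_n)-\ell(R/(J_n,z'))\big)=\rho'\,\ell(R/J_n)-O(Q^{w-1}).
\]
Dividing by $p^{f\alpha}(QQ_1)^w$ gives $\liminf\ell(R/B_n)/Q^w\ge rq^w\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix an effective divisor $G$. For $0\le\Theta\le G$ put $\Gamma_{n,\Theta}=(M_n+\Theta)/Q$. We first show that
\begin{equation}\label{eq:scaled}
 \lim_{n\to\infty}\ \sup_{0\le\Theta\le G}Q^k\big|s(R,\Gamma_{n,\Theta})-r\,s(R_\p,\Gamma_{n,\Theta})\big|=0 .
\end{equation}
Fix $e$, and form $B_n$ and $A_n$ with $E=\lceil q\Theta\rceil$. By \eqref{eq:J}, we may apply Proposition \ref{prop:uniform} to $R$ with $\fa=\p$, and to $R_\p$ with $\fa=\p R_\p$. This yields
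\[
 \left|Q^ks(R,\Gamma_{n,\Theta})-\frac{\ell(R/B_n)}{Q^wq^d}\right|\le\frac Cq,\qquad
 \left|Q^ks(R_\p,\Gamma_{n,\Theta})-\frac{\ell(R_\p/A_n)}{q^k}\right|\le\frac Cq,
\]
with $C$ independent of $n$, $e$, and $\Theta$. Only finitely many divisors $E$ occur for our fixed $e$. So Proposition \ref{prop:fixed} shows that
\[
 \frac{\ell(R/B_n)}{Q^wq^d}-r\,\frac{\ell(R_\p/A_n)}{q^k}\longrightarrow0
\]
uniformly in $\Theta$. The upper limit of the supremum in \eqref{eq:scaled} is therefore at most $2C/q$. As $e$ is arbitrary, \eqref{eq:scaled} follows.

Let $G_0$ be a reduced divisor containing the supports of $\Delta$ and of all the $\Gamma$. Choose $0<\delta\le1$ no larger than any nonzero coefficient of $\Delta$. Given $\Gamma$ with $0<\|\Gamma-\Delta\|\le\delta$, take the largest $n$ with $Q\|\Gamma-\Delta\|\le\delta$. Then
\[
 \Theta=Q\Gamma-M_n=\Delta+Q(\Gamma-\Delta)+\{(Q-1)\Delta\}
\]
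satisfies $0\le\Theta\le\Delta+2G_0$, and $\Gamma=\Gamma_{n,\Theta}$. We have $Q^{-1}<p^{n_0}\delta^{-1}\|\Gamma-\Delta\|$, and $n\to\infty$ as $\Gamma\to\Delta$. The theorem now follows from \eqref{eq:scaled} with $G=\Delta+2G_0$.
\end{proof}

Along a segment toward a strongly $F$-regular pair, the error is negligible compared with the transverse factor.

\begin{corollary}
In Theorem \ref{thm:main}, let $0\le\Theta\le\Delta$ with $(R_\p,\Theta)$ strongly $F$-regular, and put $\Gamma_\eps=(1-\eps)\Delta+\eps\Theta$. Then
\[
 \lim_{\eps\to0^+}\frac{s(R,\Gamma_\eps)}{s(R_\p,\Gamma_\eps)}=s_W(\Delta).
\]
\end{corollary}
\begin{proof}
The inclusions $A_n\subseteq A_0$ for $E=\lceil q\Theta\rceil$ give $s(R_\p,\Gamma_{1/Q})\ge Q^{-k}s(R_\p,\Theta)$. Since $s(R_\p,\Gamma_\eps)$ is nondecreasing in $\eps$, it is at least $p^{-n_0k}\eps^ks(R_\p,\Theta)$ for $0<\eps\le1$. Now apply Theorem \ref{thm:main}.
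\end{proof}

\subsection{Divisorial centers}
Along a divisor, a filtration by powers of a uniformizer makes the argument effective.

\begin{proof}[Proof of Theorem \ref{thm:divisor}]
Write $D=V(\p)$, $r=s_D(\Delta+D)$, and $\Gamma=\Delta+(1-\eps)D$ with $0<\eps\le1$. We use $M_n$, $J_n^-$, and $J_n$ for the pair $(R,\Delta+D)$. Here \eqref{eq:J} holds for every $n$, with $w=d-1$. Choose $x\in\p$ generating $\p R_\p$, and $z\in R\setminus\p$ with $z\p\subseteq xR$. Thus $\dv(z/x)\ge-D$. Below, $C$ denotes various constants independent of $\eps$, $n$, and $e$.

\emph{Lower bound.} Put $a=\lfloor\eps Q\rfloor$, $E=(Q-1)\Delta+(Q-a)D$, and $I=I_n(E)$. Note that $E\ge(Q-1)\Gamma$. Let $0\le i<a$ and $yx^i\in I+x^{i+1}R$. For $\phi\in\sC_n^{\Delta+D}$, the map $\chi=\phi(z^ix^{-i}\cdot)$ lies in $H_n(E)$, so
\[
 \phi(z^iy)=\chi(yx^i)\in\chi(I)+\phi(xR)\subseteq\m .
\]
Hence $y\in(J_n:z^i)$. Filtering $R/I$ by the powers of $x$, and using \eqref{eq:colon} and Lemma \ref{lem:bound}, we get
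\[
 \ell(R/I)\ge\sum_{i<a}\ell(R/(J_n:z^i))\ge a\,\ell(R/J_n)-a^2\ell(R/(J_n,z))\ge a\,\ell(R/J_n)-Ca^2Q^{d-2}.
\]
Divide by $Q^d$ and let $n\to\infty$ as in \eqref{eq:sW}. This gives $s(R,\Gamma)\ge\eps r-C\eps^2$.

\emph{Upper bound.} Choose $n$ with $1/(pQ)<\eps\le1/Q$, and write $J=J_n^-$. Put $a=\lceil\eps Qq\rceil\le q$, $E=Qq\Delta+(Qq-a)D$, and $I=I_{n+e}(E)$. Since $qM_n\le E\le Qq\Gamma$, we have
\[
 J^{[q]}\subseteq I\subseteq I_{n+e}(Qq\Gamma).
\]
For $\chi\in H_{n+e}(E)$, the map $\chi(x^{a-Qq}\cdot)$ preserves $R_\p$, so $\chi(x^a)\in xR_\p\cap R=\p$. Thus $x^a\in I$, and
\begin{equation}\label{eq:upper}
 \ell(R/I)\le a\,\ell\big(R/(J^{[q]},x)\big)\le a\,\ell\big(R/(J^{[q]}+\p)\big)+a\,\ell(T/J^{[q]}T),
\end{equation}
where $T=\p/xR$. This module has dimension at most $d-1$ and is killed by $z$. Lemma \ref{lem:bound} with $\fa=\p+(z)$ gives $\ell(T/J^{[q]}T)\le CQ^{d-2}q^{d-1}$.

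For the other term we use Lemma \ref{lem:step} on $S=R/\p$, with $\fa=\n$ and $u=0$. Part (1), applied to the successive Frobenius powers of $JS\supseteq\n^{[Q]}$, gives
\[
 \ell\big(R/(J^{[q]}+\p)\big)\le q^{d-1}\big(\ell(R/J)+CQ^{d-2}\big).
\]
Next, choose $\psi\in\sC_1^{\Delta+D}$ inducing a nonzero map on $S$. By Lemma \ref{lem:basic}(3), $\psi(J_{j+1})\subseteq J_j$ for all $j$. Part (2) of Lemma \ref{lem:step}, summed over $j\ge n$, gives $\ell(R/J_n)\le rQ^{d-1}+CQ^{d-2}$. By \eqref{eq:J}, the same bound holds for $\ell(R/J)$.

Substitute these estimates in \eqref{eq:upper}, divide by $(Qq)^d$, and let $e\to\infty$. We obtain $s(R,\Gamma)\le\eps(r+C/Q)\le\eps r+pC\eps^2$.

Monotonicity now gives $s(R,\Delta+D)=0$, which settles the case $\eps=0$ and the claim about the derivative. If $D$ is not normal, it is not the minimal center, so $r=0$. The last assertion is Proposition \ref{prop:different}.
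\end{proof}

\section{Complements}\label{sec:complements}

\subsection{The $F$-signature at the $F$-pure threshold}

\begin{proof}[Proof of Corollary \ref{cor:threshold}]
The pair $(R,\Gamma_0)$ is not strongly $F$-regular, so $k\geq1$. Lemma \ref{lem:index} provides $q_0$ and shows that $\Gamma_0$ satisfies \eqref{eq:star}. The asymptotic formula is then Theorem \ref{thm:main}.

Put $\sigma(\eps)=s(R_\p,\Gamma_\eps)$, a continuous convex function on $[0,1]$. Apply Proposition \ref{prop:scaling} to $(R_\p,\Gamma_0)$ with $\Theta=\Gamma_\eps$. It gives $\sigma(\eps/q_0)=q_0^{-k}\sigma(\eps)$. So $\eta(\eps/q_0)=\eta(\eps)$ and $\sigma(0)=0$. By convexity, $\sigma(\eps)/\eps$ is nondecreasing. For $1/q_0\le\eps\le1$ we therefore have
\[
 \eta(\eps)\ge\frac{\sigma(\eps)}{\eps}\ge q_0\,\sigma(1/q_0)=q_0^{1-k}\eta(1).
\]
Finally, $\eta(1)=s(R_\p,\Delta)\ge s(R,\Delta)>0$. The upper and lower limits in the statement equal $r\max\eta$ and $r\min\eta$, and the two inequalities follow.
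\end{proof}

\begin{example}\label{ex:Fermat}
Let $2\le k<p$, let $R$ be the local ring of $\F_p[x_1,\dots,x_k]$ at the origin, and let $\Delta=0$. Fix $q=p^e$ with $e\geq1$, and take $D=\dv f$ for $f=x_1^{q-1}+\dots+x_k^{q-1}$. Modulo $\m^{[q]}$,
\[
 f^k\equiv k!\,(x_1\cdots x_k)^{q-1},\qquad f^{k-1}\equiv(k-1)!\sum_i\prod_{j\ne i}x_j^{q-1}.
\]
By the first congruence and Fedder's criterion, $(R,\frac{k}{q-1}D)$ is sharply $F$-pure with splitting prime $\m$. So $c=k/(q-1)$, the center $W$ is the closed point, and $r=s(R)=1$. We may take $q_0=q$.

By the second congruence, the ideal generated by $f^{k-1}$ in $R/\m^{[q]}$ has a basis consisting of $f^{k-1}$, the elements $x_i^af^{k-1}$ with $1\le a\le q-2$, and a generator of the socle. Since Frobenius is flat,
\[
 s\Big(R,\frac{k-1}{q}D\Big)=\frac{\ell\big(R/(\m^{[q]}:f^{k-1})\big)}{q^k}=\frac{k(q-2)+2}{q^k}\le kq^{1-k}.
\]
This boundary is $\Gamma_\eps$ for $\eps=\frac{q+k-1}{kq}>\frac1k$. Hence
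\[
 \liminf_{\eps\to0^+}\frac{s(R,\Gamma_\eps)}{\eps^k}\le k^{k+1}q^{1-k},\qquad\limsup_{\eps\to0^+}\frac{s(R,\Gamma_\eps)}{\eps^k}\ge1.
\]
The lower limit tends to $0$ as $e\to\infty$, while $R$, $W$, and $r$ stay fixed.
\end{example}

Corollary \ref{cor:threshold} says nothing when the pair at the threshold is not sharply $F$-pure. There is then no minimal center, and the behavior is different. For $xy(x+y)$ in characteristic $p\equiv2\pmod3$ with $p\geq5$, Canton \cite{Can} shows that the $F$-signature vanishes only to first order, although the pair at the threshold is strongly $F$-regular outside a point of codimension two.

\subsection{Inversion of adjunction}
If $s_D(\Delta+D)>0$, Theorem \ref{thm:divisor} gives $s(R,\Delta)\geq s(R,\Delta+(1-\eps)D)>0$ for small $\eps>0$. This recovers strongly $F$-regular inversion of adjunction \cite{Das15}, including the case where $D$ is not $\Q$-Cartier. If $D$ is $\Q$-Cartier, convexity yields
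\[
 s(R,\Delta+tD)\ge(1-t)\,s_D(\Delta+D)\qquad(0\le t\le1),
\]
which extends \cite[Corollary 1.2]{Tay} to pairs that are not log $\Q$-Gorenstein. For this inequality, the assumption on $D$ cannot be dropped.

\begin{example}\label{ex:conifold}
Let $R$ be the local ring of $\F_p[ux,uy,vx,vy]$ at the vertex, and let $U,V,X,Y$ be the toric divisors given by the vanishing of $u,v,x,y$. By the toric formula \cite{BST12,VK}, $s(R,\sum_Z(1-a_Z)Z)$ is the volume of the set of $(i_U,i_X,i_Y)\in\R^3$ with $0\le i_Z\le a_Z$ for all four $Z$, where $i_V=i_X+i_Y-i_U$. Take $D=U$.

For $\Delta=0$ we find
\[
 s(R,(1-\eps)D)=\int_0^\eps\big(\tfrac12+\tau-\tau^2\big)\,d\tau=\frac\eps2+\frac{\eps^2}2-\frac{\eps^3}3 .
\]
This function is not convex, and it shows that the error term in Theorem \ref{thm:divisor} is optimal.

For $\Delta=\frac12(X+Y)$ we have $2(K_R+\Delta+D)\sim-\dv(v^2xy)$, so the pair $(R,\Delta+D)$ is log $\Q$-Gorenstein. Now $s(R,\Delta+(1-\eps)D)$ is the integral of $\min(\eps,i_X+i_Y)$ over $[0,\frac12]^2$. Theorem \ref{thm:divisor} gives
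\[
 s(R,\Delta)=\tfrac18<\tfrac14=s(\cO_D,\Diff_D(\Delta)).
\]
\end{example}

\subsection{The hypothesis on the coefficients}
We close by showing that Theorem \ref{thm:main} fails without \eqref{eq:star}, even if $s_W(\Delta)$ is replaced by another constant.

\begin{example}\label{ex:star}
Grade $S=\F_p[u,v,x,y,t]$ by giving $u,v$ degree $1$, $x,y$ degree $-1$, and $t$ degree $0$. Let $R$ be the local ring of $S_0=\F_p[ux,uy,vx,vy,t]$ at the origin, and let $\p=(ux,uy,vx,vy)$, of height $3$. Let $U,V,X,Y$ be the prime divisors given by $u$, $v$, $x$, and $x+ty$. Put
\[
 \Delta=U+V+\tfrac{p-1}{p}X+\tfrac1pY.
\]
Consider the divisor $E$ of $g=(uv)^{Q-a}g'$, where $g'=x^b(x+ty)^{Q/p}$ and $2\le 2a\le Q/p$. The standard generator $\Phi$ of the $p^{-1}$-linear maps on $S$ preserves $S_0$. The module $H_n(E)$ is generated by the maps $\Phi^n(gh\,\cdot)$ with $h\in S$ and $\deg gh=0$. Hence an element of $S_0$ lies in $I_n(E)$ if and only if its product with $g$ lies in $(u,v,x,y,t)^{[Q]}$. Therefore
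\[
 \ell(R/I_n(E))=\sum_{0\le i,i'<a}\rho_{i+i'},
\]
where $\rho_j$ is the dimension of the image of $g'\cdot\F_p[x,y]_j[t]$ in $\F_p[x,y,t]/(x,y,t)^{[Q]}$. Here $\F_p[x,y]_j$ denotes the forms of ordinary degree $j$, and $j\le2a-2$.

If $b=Q-Q/p$, then $g'\equiv x^b(ty)^{Q/p}$ modulo $x^Q$, and $\rho_j=(j+1)(Q-Q/p)$. If $b=Q-Q/p-2a$, then $g'\equiv x^{Q-2a}$ modulo $t$. Multiplication by $g'$ is then injective modulo $t$ in degree $j$, and $\rho_j=(j+1)Q$. The same computation for $R_\p$, over the field $\F_p(t)$, gives $\rho_j=j+1$ in both cases. Note that $\sum_{i,i'<a}(i+i'+1)=a^3$.

The divisor $\lceil(Q-1)\Delta\rceil$ is the first case with $a=1$. So $I_n((Q-1)\Delta)=\p+(t^{Q-Q/p})$ for $n\geq2$. Thus $W=V(\p)$ is the minimal center, and $s_W(\Delta)=1-1/p$. For small $\eps>0$ in $\Z[1/p]$, put $\Gamma^+=\Delta-\eps(U+V)$ and $\Gamma^-=\Gamma^+-2\eps X$. Taking $a=\eps Q$ and letting $n\to\infty$, we find
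\[
 s(R_\p,\Gamma^\pm)=\eps^3,\qquad s(R,\Gamma^+)=\big(1-\tfrac1p\big)\eps^3,\qquad s(R,\Gamma^-)=\eps^3 .
\]
\end{example}

For $k\ge2$ our proof gives no rate of convergence, because the error terms in Proposition \ref{prop:fixed} depend on $e$.

\begin{question}
For $k\ge2$, is the error in Theorem \ref{thm:main} always $O(\|\Gamma-\Delta\|^{k+1})$, at least when $R$ is essentially of finite type over a field?
\end{question}

\end{document}
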